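\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\PD}{{\rm PD}}
\newcommand{\mlt}{{\rm mlt}}
\newcommand{\scx}{{\rm sc}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
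\newcommand{\SL}{\operatorname{SL}}

\title{Optimal sample complexity for Gaussian group models via Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a universal constant, how many samples are needed to estimate the covariance matrix to small relative spectral error $\varepsilon$ in an arbitrary self-adjoint Gaussian group model, real or complex. The answer is $\lceil w^2/\varepsilon^2\rceil$, where $w$ is the expected operator norm of a standard Gaussian symmetric element of the Lie algebra. A twist of the Maximum Likelihood Estimate (MLE) by a character achieves this bound, and is minimax with the sharp constant in all invariant norms at once. For irreducible complex models no twist is needed, and $\lceil w^2\rceil$ has the order of the maximum likelihood threshold. The main tool is a dimension-free near-isometry theorem for the infinitesimal action of a compact group at a Gaussian point.
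\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A statistician imposes structure on a covariance matrix in order to learn it from few samples. Two questions arise for any such structure. How many samples does it take for an estimate to exist? How many does it take for the estimate to be accurate?

Many structures in use come from a group action. Examples are the matrix and tensor normal models, proportional covariance matrices, integrated principal component analysis \cite{TA}, and log-linear models for variances. Am\'endola, Kohn, Reichenbach and Seigal \cite{AKRS} introduced the general class of {\em Gaussian group models}, and translated the existence of a Maximum Likelihood Estimate (MLE) into invariant theory. Derksen and Makam \cite{DM} then answered the first question exactly for matrix normal models and for proportional covariance matrices, and Derksen, Makam and Walter \cite{DMW} did so for tensor normal models.

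The second question has been studied for $m$ samples of a tensor of format $d_1\times\dots\times d_k$ with $n=d_1\cdots d_k$ entries. Franks, Oliveira, Ramachandran and Walter \cite{FORW} proved that the MLE is accurate when $mn\geq Ck^2d_{\max}^3$, and for $k=2$ obtained spectral bounds that are optimal up to logarithms. Recently, He and Cheng \cite{HC} obtained logarithm-free spectral bounds when $mn\geq Ck^2d_{\max}^2$. Both papers depend on Pisier's estimate for random quantum expanders \cite{Pisier-exp}, which is specific to tensor products of standard representations. To our knowledge, no formula for the spectral sample complexity of a general group model was available.

\subsubsection*{\bf Summary of the main results} We answer the second question for {\em every} self-adjoint group and {\em every} representation. The sample complexity is governed by one number $w$, with matching upper and lower bounds and no logarithmic loss. We also find the sharp constant in the minimax risk, for every invariant norm. We then compute $w$ for irreducible representations, where it recovers the order of the maximum likelihood threshold, and for bipartite quivers, where it involves the Gaussian free field on the quiver.

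\subsection{Gaussian group models}
Let $G\subseteq\GL_n(\R)$ be a Zariski closed subgroup that contains the non-zero scalars and is closed under transposition. This is the setting of \cite[Section~2.1]{DM}. Let $\fp$ be the space of symmetric matrices in the Lie algebra of $G$. The associated model is
$$
\M=\{g^\top g\ |\ g\in G\}=\exp(\fp)\subseteq\PD_n .
$$
It is closed under inversion, so we may regard it as a set of covariance matrices or of concentration matrices. A complex model is treated as a real model of twice the dimension.

The data is a matrix $Y\in\Mat_{n,m}$ whose columns are independent centered Gaussian vectors with covariance $\Sigma\in\M$. We write $S=YY^\top/m$. An estimator is a measurable function $\widehat\Sigma$ of $Y$ with values in $\M$, and its error is
$$
\Err(\widehat\Sigma,\Sigma)=\log\big(\Sigma^{-1/2}\widehat\Sigma\,\Sigma^{-1/2}\big)\in\fp .
$$
We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Frobenius norm. Thus $\|\Err(\widehat\Sigma,\Sigma)\|\leq\varepsilon$ means $e^{-\varepsilon}\Sigma\preceq\widehat\Sigma\preceq e^{\varepsilon}\Sigma$. The function $\|\Err\|$ is a metric, known as the Thompson metric.

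\begin{definition}
The {\em sample complexity} $\scx(\M,\varepsilon)$ is the least $m\geq1$ for which some estimator satisfies $\|\Err(\widehat\Sigma,\Sigma)\|\leq\varepsilon$ with probability at least $2/3$, for every $\Sigma\in\M$. The {\em width} of $\M$ is
$$
w=\E\|Z\|,
$$
where $Z$ is a standard Gaussian vector in the Euclidean space $(\fp,|\cdot|)$.
\end{definition}

We need one auxiliary constant. Let $\fk=[\fp,\fp]$ and $\fg=\fk\oplus\fp$. Let $\tau$ be the largest of the ratios $\dim\fg_i/\dim(\fg_i\cap\fp)$ over the simple ideals $\fg_i$ of $\fg$, with $\tau=1$ if there are none. We have $\tau\leq2$ for every complex model, and for every real model whose simple factors are split. This covers all the examples above. Throughout, $c$ and $C$ denote positive universal constants, which may change from line to line, and $\asymp$ denotes equality up to such constants.

\subsection{Main results}

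\begin{theorem}\label{theo-main}
For every model $\M$ as above and every $0<\varepsilon\leq c/\tau$,
$$
\scx(\M,\varepsilon)\asymp\left\lceil \frac{w^2}{\varepsilon^2}\right\rceil .
$$
\end{theorem}

The upper bound comes from a modification of the MLE. Let $\Gamma$ be the compact group of orthogonal matrices that normalize $\fp$, and let $\fp^\Gamma$ be the space of its fixed points in $\fp$. For $b\in\fp^\Gamma$, define the {\em twisted log-likelihood}
$$
l_{Y,b}(\Psi)=\tr\big((I+b)\log\Psi\big)-\tr(\Psi S),\qquad\Psi\in\M .
$$
If it has a unique maximizer, we denote the inverse of that maximizer by $\widehat\Sigma_b$. Otherwise we set $\widehat\Sigma_b=I$. The case $b=0$ is the MLE. In the language of invariant theory, $b$ changes the stability parameter. Statistically, it is a bias correction in the spirit of Firth \cite{Firth}.

Let $\fh=\fp\oplus i\fk$, a real vector space of Hermitian matrices, and let $\sigma=\max\{\|B\|\ :\ B\in\fh,\ |B|=1\}$. For a seminorm $\nu$ on $\fp$, put
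$$
\rho_\nu=\sqrt{2/m}\;\E\,\nu(Z),\qquad s_\nu=\max\{\nu(B)\ :\ B\in\fp,\ |B|=1\}.
$$
The number $\rho_\nu$ is the error predicted by classical asymptotics, in which the model is fixed and $m\to\infty$.

\begin{theorem}\label{theo-upper}
Let $0<\delta\leq c$ and $m\geq\tau^2w^2/\delta^4$. There is an element $b\in\fp^\Gamma$, depending only on $\M$, $m$ and $\delta$, with the following property. For every $\Sigma\in\M$ there is a random matrix $A\in\fp$ with $\E A=0$ such that:
\begin{enumerate}
\item Outside an event of probability at most $2e^{-cm\delta^2/\sigma^2}$, the function $l_{Y,b}$ has a unique maximizer and $\Err(\widehat\Sigma_b,\Sigma)=A$. Here $m\delta^2/\sigma^2\geq c/\delta^2$.
\item For every seminorm $\nu$ and every $t\geq0$,
$$
|\E\,\nu(A)-\rho_\nu|\leq C\delta\rho_\nu,\qquad \Prob\big(\nu(A)>\E\,\nu(A)+ts_\nu/\sqrt m\big)\leq e^{-ct^2}.
$$
\item If $\fp^\Gamma=\R I$, then outside the event in $(1)$ there is a unique MLE. Its error is $A+\kappa I$ for a non-random number $\kappa$ with $|\kappa|\leq C\delta w/\sqrt m$.
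\end{enumerate}
\end{theorem}

No estimator does better. We call a seminorm {\em invariant} if it is preserved under conjugation by $K=\exp(\fk)$. As is usual for sharp minimax statements, we truncate the loss at a large multiple of its typical size.

\begin{theorem}\label{theo-minimax}
Let $0<\delta\leq c$ and $m\geq\tau^2w^2/\delta^4$. For every invariant seminorm $\nu$,
$$
(1-C\delta)\rho_\nu\ \leq\ \inf_{\widehat\Sigma}\ \sup_{\Sigma\in\M}\ \E\min\big\{\nu(\Err(\widehat\Sigma,\Sigma)),\ \delta^{-2}\rho_\nu\big\}\ \leq\ (1+C\delta)\rho_\nu .
$$
The single estimator $\widehat\Sigma_b$ attains the upper bound for all $\nu$.
\end{theorem}

We now compare these results with the algebraic theory. Following \cite{DM}, let $\mlt_u$ be the least sample size from which on there is almost surely a unique MLE. For irreducible complex models, a constant multiple of this threshold already makes the MLE accurate.

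\begin{theorem}\label{theo-irred}
Let $G\subseteq\GL_n(\C)$ define a complex model, and suppose that its identity component acts irreducibly. Then
$$
\mlt_u\asymp\lceil w^2\rceil\asymp\lceil\dim_\C G/n\rceil .
$$
If $m\geq C\,\mlt_u$, then the MLE satisfies $\|\Err(\widehat\Sigma_0,\Sigma)\|\leq C\sqrt{\mlt_u/m}$ with probability at least $0.99$.
\end{theorem}

For reducible models, the two questions can have different answers. Let $Q$ be a connected quiver with at least one arrow, in which every vertex is a source or a sink, and let $\alpha$ be a dimension vector with positive entries. The action of $\GL(\alpha)$ on $\Rep(Q,\alpha)$ defines a model. For a vertex $x$, let $\mu(x)$ be the sum, over the arrows at $x$, of the value of $\alpha$ at the other end. List the vertices with $\alpha(x)\geq2$ as $x_1,x_2,\dots$ in order of increasing $\mu$. Let $\phi$ be the Gaussian free field, that is, the random function on the vertices, defined modulo constants, with density proportional to $\exp(-\frac12\sum_a\alpha(ha)\alpha(ta)(\phi(ha)-\phi(ta))^2)$. Here $ha$ and $ta$ are the head and the tail of the arrow $a$.

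\begin{theorem}\label{theo-quiver}
For the real or complex model of $(Q,\alpha)$, with an empty maximum read as $0$,
$$
w\asymp\E\max_a|\phi(ha)-\phi(ta)|+\max_j\sqrt{\frac{\alpha(x_j)+\log j}{\mu(x_j)}} .
$$
\end{theorem}

\begin{example}
The model $\mathcal N(p,q)$ of proportional covariance matrices comes from a star with $q$ arms and $\alpha=(p,1,\dots,1)$. Its maximum likelihood threshold is $\lceil p/q\rceil$ or $\lceil p/q\rceil+1$ by \cite{DM}, whereas
$$
\scx(\mathcal N(p,q),\varepsilon)\asymp\left\lceil\frac1{\varepsilon^2}\left(\frac pq+\frac{\log 2q}{p}\right)\right\rceil .
$$
Since $\Gamma$ contains the orthogonal group of $\R^p$ and the permutations of the arms, we have $\fp^\Gamma=\R I$. So the MLE itself attains this bound.
\end{example}

For tensor normal models, the order of the error is known from \cite{HC}. We obtain its exact constant, and replace $kd_{\max}$ by $\sum_ad_a$ in the sample size.

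\begin{corollary}\label{cor-tensor}
Consider the real tensor normal model with $d_1,\dots,d_k\geq2$. Let $n=\prod_ad_a$ and $d=\sum_ad_a$, and normalize all Kronecker factors to have determinant $1$. Suppose $0<\delta\leq c$ and $mn\geq Cd^2/\delta^4$. For each $a$ and each $t\geq0$, with probability at least $1-2e^{-c\delta^2mn/d}-2e^{-ct^2}$, there is a unique MLE and its $a$-th factor satisfies
$$
\|\Err(\widehat\Sigma^{(a)},\Sigma^{(a)})\|\leq\frac{(2+C\delta)d_a+t\sqrt{d_a}}{\sqrt{mn}} .
$$
As $d_a\to\infty$ and $\delta\to0$, the constant $2$ is optimal in the sense of Theorem~\ref{theo-minimax}.
\end{corollary}

\begin{remark}
The element $b$ is obtained as the fixed point of a contraction, and we do not give a closed formula for it. When $\fp^\Gamma\neq\R I$, we make no claim about the untwisted MLE.
\end{remark}

\subsection{Methods}
The main new ingredient is Theorem~\ref{theo-isometry}. It says that $B\mapsto BY/\sqrt m$ is nearly an isometry on the Lie algebra once $m$ is a large multiple of $\tau^2w^2$. For tensor products this is a statement about random quantum expanders \cite{Hastings,Pisier-exp}, whose role in covariance estimation was recognized in \cite{FM,FORW}. For tori it is related to Rudelson's sampling theorem \cite{Rudelson}. Our proof treats all Lie algebras uniformly. Its decomposition into scales is inspired by Talagrand's ellipsoid theorem and by van Handel's interpolation method \cite{vanHandel}.

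We take two ideas from He and Cheng \cite{HC}: working with the whole Lie algebra so that estimates survive conjugation, and combining an equivariant Kirszbraun extension with Gaussian concentration. We apply the extension to the remainder in the likelihood equation. This gives the sharp constant and lets us remove the bias for an arbitrary center. The lower bound is a variant of the van Trees argument \cite{GL}, combined with Gaussian interpolation of the kind used in Stein's method \cite{NPV}.

\subsection{Organization}
Section~\ref{sec:prelim} collects facts about Lie algebras and Gaussian vectors. Section~\ref{sec:isometry} proves the near-isometry theorem. The upper and lower bounds occupy Sections~\ref{sec:upper} and~\ref{sec:lower}. Irreducible models and quiver models are treated in Sections~\ref{sec:irred} and~\ref{sec:quiver}.

\section{Lie algebras and Gaussian vectors}\label{sec:prelim}

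\subsection{The Lie algebra of a model}
We use the standard structure theory of self-adjoint groups, see \cite{Knapp}. If $P,P'\in\M$, then $PP'P\in\M$. The Lie algebra $\fg$ is the orthogonal sum of its center and its simple ideals, and each summand is closed under transposition. The center lies in $\fp$, because it is orthogonal to $[\fp,\fp]$. The space $\fh$ is closed under $(B,B')\mapsto i[B,B']$, so it is preserved under conjugation by $e^{iB}$ for $B\in\fh$. Let $Z_\fh$ be a standard Gaussian vector in $\fh$, and let $\omega=\E\|Z_\fh\|$.

\begin{lemma}\label{lem-tau}
We have $\omega\leq\tau w$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the closure of the group generated by the unitaries $e^{iB}$ with $B\in\fh$. For $u\in\mathcal U$, let $\Pi_u$ be the orthogonal projection of $\fh$ onto $u\fp u^{-1}$. The Haar average $\overline\Pi$ of $\Pi_u$ commutes with $\mathcal U$ and is the identity on the center. It also preserves the summand $\fh_i$ of $\fh$ that corresponds to $\fg_i$. This summand is either irreducible under $\mathcal U$, or the sum of two inequivalent irreducibles exchanged by complex conjugation. Since complex conjugation commutes with $\overline\Pi$, in both cases $\overline\Pi$ is a scalar on $\fh_i$. Taking traces, the scalar is $\dim(\fg_i\cap\fp)/\dim\fg_i\geq1/\tau$.

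Now $Z_\fh$ is the average over $u$ of $\Pi_u\overline\Pi^{-1}Z_\fh$. Each of these is a centered Gaussian vector in $u\fp u^{-1}$ with covariance at most $\tau^2$ times the identity, so its expected norm is at most $\tau w$.
\end{proof}

Let $\pi$ be the orthogonal projection onto $\fp$. For $A\in\fp$, define
$$
F(A,Y)=\pi\big(e^{-A/2}Se^{-A/2}\big)-I,\qquad W(Y)=F(0,Y)=\pi(S-I).
$$
The next lemma is the usual geodesic convexity of the likelihood \cite{Wiesel,AKRS}, in twisted form.

\begin{lemma}\label{lem-convex}
Let $b\in\fp^\Gamma$.
\begin{enumerate}
\item For $P\in\M$, the difference $l_{PY,b}(\Psi)-l_{Y,b}(P\Psi P)$ does not depend on $\Psi$.
\item Suppose $F(A,Y)=b$, and $Be^{-A/2}Y\neq0$ for all non-zero $B\in\fp$. Then $e^{-A}$ is the unique maximizer of $l_{Y,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K\subseteq\Gamma$, we have $[b,\fk]=0$. For $B\in\fp$, the matrix $X=[b,B]$ lies in $\fk$, so $|X|^2=-\tr([X,b]B)=0$. Thus $\M$ preserves the eigenspaces of $b$, and $\chi(\Psi)=\tr((I+b)\log\Psi)$ is a linear combination of the log-determinants of $\Psi$ on these eigenspaces. Hence $\chi(P\Psi P)=2\chi(P)+\chi(\Psi)$, which gives (1).

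Every point of $\M$ lies on a curve $\Psi(s)=e^{-A/2}e^{sB}e^{-A/2}$ with $0\neq B\in\fp$. Along this curve, $l_{Y,b}$ equals
$$
s\tr((I+b)B)-\tr\big(e^{sB}e^{-A/2}Se^{-A/2}\big)
$$
up to a constant. By the hypotheses of (2), this function of $s$ is strictly concave and has a critical point at $0$.
\end{proof}

\subsection{Gaussian inequalities}
Let $\xi$ be a standard Gaussian vector in a Euclidean space. We use the following known facts.

\begin{itemize}
\item[(G1)] A locally Lipschitz function satisfies $\operatorname{Var}f(\xi)\leq\E|\nabla f(\xi)|^2$. If $f$ is $L$-Lipschitz, then $\E e^{t(f-\E f)}\leq e^{t^2L^2/2}$, and hence $\Prob(f>\E f+t)\leq e^{-t^2/2L^2}$ for $t\geq0$ \cite{BLM}.
\item[(G2)] If $\Phi$ is an $L$-Lipschitz map with values in $\fp$, then $\E\,\nu(\Phi(\xi)-\E\Phi(\xi))\leq2L\,\E\,\nu(Z)$ for every seminorm $\nu$. Indeed, the Maurey--Pisier inequality \cite[Theorem~2.2]{Pisier-prob} bounds the left side by $2\,\E\,\nu(D\Phi(\xi)\xi')$, with $\xi'$ an independent copy of $\xi$. Given $\xi$, the vector $D\Phi(\xi)\xi'$ is Gaussian with covariance at most $L^2$ times the identity.
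\item[(G3)] If $X$ and $X'$ are continuous centered Gaussian processes on a compact set, with $\E(X_s-X_t)^2\leq\E(X'_s-X'_t)^2$ for all $s,t$, then $\E\sup_t(X_t+a_t)\leq\E\sup_t(X'_t+a_t)$ for every continuous non-random function $a$. This is the Sudakov--Fernique inequality in the form of \cite{Vitale}.
\end{itemize}

We add three elementary observations. Conditioning $Z$ on its component along a unit vector gives
\begin{equation}\label{eq-weak}
s_\nu\leq2\,\E\,\nu(Z),\qquad\text{and likewise}\qquad\sigma\leq2\omega .
\end{equation}
If a real random variable $X$ vanishes outside an event of probability $\beta\leq1/2$, then $(\E X)^2\leq\beta\,\E X^2$, so
\begin{equation}\label{eq-vanish}
|\E X|\leq\sqrt{2\beta\operatorname{Var}X}.
\end{equation}
Finally, for $u>0$ let $f_u(x)=\E\,\nu(x+\sqrt u\,Z)$, and let $f_0=\nu$. For $u>0$ the function $f_u$ is smooth and convex, and
\begin{equation}\label{eq-heat}
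\partial_uf_u=\tfrac12\tr\nabla^2f_u,\qquad \tr\nabla^2f_u\leq\frac{\E\,\nu(Z)}{\sqrt u},\qquad f_1\geq\E\,\nu(Z).
\end{equation}
The first relation is the heat equation. The second holds because $\tr\nabla^2f_u(x)=u^{-1/2}\,\E\langle\nabla\nu(x+\sqrt uZ),Z\rangle$ and $\langle\nabla\nu(y),Z\rangle\leq\nu(Z)$. The third holds because $f_1$ is even and convex.

\section{The infinitesimal action at a Gaussian point}\label{sec:isometry}
In this section, $\fh$ may be any non-zero real vector space of Hermitian $n\times n$ matrices that is closed under $i[\cdot,\cdot]$, with $\omega$ and $\sigma$ defined as before. For a real $n\times m$ matrix $Y$, let
$$
\Delta(Y)=\sup_{B\in\fh,\ |B|\leq1}\left|\frac{|BY|^2}{m}-|B|^2\right|,\qquad T(Y)=\sup_{B\in\fh,\ |B|\leq1}|BY| .
$$
The expression inside the first supremum equals $|\tr(B^2(S-I))|$, and $T^2\leq m(1+\Delta)$.

\begin{theorem}\label{theo-isometry}
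Let $Y$ have independent standard Gaussian entries. If $0<\delta\leq c$ and $m\geq\omega^2/\delta^4$, then
$$
\E\,\Delta(Y)\leq C\delta\qquad\text{and}\qquad\Prob\big(\Delta(Y)>C_0\delta\big)\leq e^{-m\delta^2/2\sigma^2},
$$
where $C_0$ is a universal constant.
\end{theorem}

The idea is to split $B^2$ according to the size of the eigenvalues of $B$. At each scale we replace $B$ by a commuting element of $\fh$ whose dual norm is controlled. We need two lemmas, and both use the Lie bracket.

\begin{lemma}\label{lem-lip}
Let $f(x)=\int\widehat f(s)e^{isx}\,ds$ be smooth with compact support, and put $L(f)=\int|s\widehat f(s)|\,ds$. For all $B,B'\in\fh$ and all $Y$,
$$
|(f(B)-f(B'))Y|\leq L(f)\,T(Y)\,|B-B'| .
$$
\end{lemma}

\begin{proof}
By Duhamel's formula,
$$
(e^{isB}-e^{isB'})Y=i\int_0^se^{i(s-u)B}e^{iuB'}\Big(e^{-iuB'}(B-B')e^{iuB'}\Big)Y\,du .
$$
The matrix in the large parentheses lies in $\fh$ and has Frobenius norm $|B-B'|$. The two factors before it are unitary. So the left side has Frobenius norm at most $|s|\,T(Y)|B-B'|$. Now integrate against $\widehat f$.
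\end{proof}

Let $\mathcal B=\{X\in\fh\ :\ \|X\|\leq1\}$, and let $\|B\|_*=\max_{X\in\mathcal B}\langle B,X\rangle$ be the dual norm on $\fh$. For $B\in\fh$ and $t\geq0$, define $B_t\in\fh$ by requiring that $B-B_t$ is the point of $t\mathcal B$ closest to $B$ in the Frobenius norm. When $\fh$ consists of all Hermitian matrices, this is soft thresholding of the eigenvalues.

\begin{lemma}\label{lem-threshold}
The matrix $B_t$ commutes with $B$, and
$$
\|B-B_t\|\leq t,\qquad|B_t|\leq|B|,\qquad\int_0^\infty\|B_t\|_*\,dt=\tfrac12|B|^2 .
$$
\end{lemma}

\begin{proof}
Conjugation by $e^{isB}$ is an isometry of $\fh$ that fixes $B$ and preserves $\mathcal B$. The closest point is unique, so it is fixed as well, and therefore $[B,B_t]=0$. The two inequalities follow from the definition.

The optimality condition for the closest point is $\langle B_t,B-B_t\rangle=t\|B_t\|_*$. Put $h(t)=|B_t|^2/2$. For all $s,t\geq0$,
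$$
2h(t)+t\|B_t\|_*=\langle B_t,B\rangle=\langle B_t,B_s\rangle+\langle B_t,B-B_s\rangle\leq h(t)+h(s)+s\|B_t\|_* .
$$
Thus $h$ is convex, with subgradient $-\|B_t\|_*$ at $t$. Since $h(0)=|B|^2/2$ and $h(t)=0$ for large $t$, the integral formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-isometry}]
Fix a smooth even function $\psi$, supported in $1\leq|x|\leq2$, with $\int_0^\infty\psi(x)x^{-3}dx=1$. Let $\psi_r(x)=r^2\psi(x/r)$. Then
$$
\int_0^\infty\psi_r(x)\frac{dr}r=x^2,\qquad L(\psi_r)=rL(\psi),\qquad|\psi_r'|\leq Cr .
$$
For $B\in\fh$ with $|B|\leq1$, define
$$
J(B)=\int_0^\infty\psi_r(B_{\delta r})\frac{dr}{r}.
$$

{\bf Step 1: $J(B)$ is close to $B^2$.} Consider the eigenspace of $B$ with eigenvalue $x$. By Lemma~\ref{lem-threshold}, $B_{\delta r}$ preserves it, and its eigenvalues there are within $\delta r\leq r/2$ of $x$. On this eigenspace, $\psi_r(B_{\delta r})-\psi_r(B)$ has norm at most $C\delta r^2$, and both terms vanish unless $|x|/3\leq r\leq2|x|$. Integrating over $r$ gives
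$$
-C\delta B^2\preceq J(B)-B^2\preceq C\delta B^2 .
$$
We also see that only $r\leq2\sigma$ contributes to $J(B)$. Since $S$ and $I$ are positive semidefinite,
\begin{equation}\label{eq-step1}
\Delta(Y)\leq C\delta\big(2+\Delta(Y)\big)+\sup_{|B|\leq1}\big|\tr\big(J(B)(S-I)\big)\big| .
\end{equation}

{\bf Step 2: decoupling.} Let $Y'$ be an independent copy of $Y$. Then $\xi=(Y+Y')/\sqrt2$ and $\zeta=(Y-Y')/\sqrt2$ are independent standard Gaussian matrices, and $YY^\top-Y'Y'^\top=\xi\zeta^\top+\zeta\xi^\top$. By Jensen's inequality, the symmetry of $\zeta$, and $J(0)=0$,
\begin{equation}\label{eq-step2}
\E\sup_{|B|\leq1}\big|\tr\big(J(B)(S-I)\big)\big|\leq\frac4m\,\E\sup_{|B|\leq1}\operatorname{Re}\tr\big(\zeta^\top J(B)\xi\big).
\end{equation}

{\bf Step 3: a single scale.} Fix $\xi$, and let $\ell=L(\psi)T(\xi)$. Define
$$
M_r=\sup_{X\in\fh,\ |X|\leq1}\Big(\operatorname{Re}\tr\big(\zeta^\top\psi_r(X)\xi\big)-2\omega r\ell\,\|X\|_*\Big)\geq0 .
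$$
By Lemma~\ref{lem-lip}, the increments of the Gaussian process in this formula are dominated by those of $X\mapsto r\ell\langle Z_\fh,X\rangle$. So (G3) gives
$$
\E_\zeta M_r\leq r\ell\;\E\sup_{|X|\leq1}\big(\langle Z_\fh,X\rangle-2\omega\|X\|_*\big)\leq r\ell\;\E\operatorname{dist}(Z_\fh,2\omega\mathcal B)\leq r\ell .
$$
For the last inequality, note that the Euclidean distance to $2\omega\mathcal B$ is $1$-Lipschitz, and vanishes with probability at least $1/2$ by Markov's inequality. Hence (G1) and \eqref{eq-vanish} apply.

{\bf Step 4: summing the scales.} For every $B$ with $|B|\leq1$, Lemma~\ref{lem-threshold} gives
$$
\operatorname{Re}\tr\big(\zeta^\top J(B)\xi\big)\leq\int_0^{2\sigma}\big(M_r+2\omega r\ell\,\|B_{\delta r}\|_*\big)\frac{dr}r\leq\int_0^{2\sigma}M_r\frac{dr}{r}+\frac{\omega\ell}{\delta}.
$$
The right side does not depend on $B$. Its expectation over $\zeta$ is at most $\ell(2\sigma+\omega/\delta)\leq C\ell\omega/\delta$, by \eqref{eq-weak}. Moreover, $\E\,\ell\leq C\sqrt{m(1+\E\Delta)}$. Together with \eqref{eq-step1} and \eqref{eq-step2}, this yields
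$$
\E\Delta\leq C\delta(2+\E\Delta)+\frac{C\omega}{\delta\sqrt m}\sqrt{1+\E\Delta}\leq C\delta(2+\E\Delta).
$$
Since $\E\Delta$ is finite, we get $\E\Delta\leq C\delta$ when $\delta$ is small.

For the tail bound, let $\Delta'=\sup_{|B|=1}\big||BY|/\sqrt m-1\big|$. Then $\Delta'\leq\Delta\leq\Delta'(2+\Delta')$, and $\Delta'$ is a $(\sigma/\sqrt m)$-Lipschitz function of $Y$. Apply (G1) to $\Delta'$ with $t=\delta$.
\end{proof}

\section{The twisted MLE}\label{sec:upper}
We return to $\fh=\fp\oplus i\fk$, and assume that $\delta$ is small and $m\geq\tau^2w^2/\delta^4$. By Lemma~\ref{lem-tau}, Theorem~\ref{theo-isometry} applies. By \eqref{eq-weak}, we have $m\delta^2/\sigma^2\geq1/(4\delta^2)$. Lemma~\ref{lem-convex}(1) shows that, when the maximizer is unique, $\Err(\widehat\Sigma_b,\Sigma)$ depends only on $\Sigma^{-1/2}Y$. So in this section we take $\Sigma=I$.

\subsection{The linear term}

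\begin{lemma}\label{lem-score}
For every seminorm $\nu$, we have $|\E\,\nu(W)-\rho_\nu|\leq C\delta\rho_\nu$.
\end{lemma}

\begin{proof}
Let $X=\sqrt{m/2}\,W$, and define a random symmetric operator $\mathcal H$ on $\fp$ by $\langle B,\mathcal HB'\rangle=\langle BY,B'Y\rangle/m$. Then $\|\mathcal H-\mathrm{id}\|\leq\Delta$. We have $\langle B,W\rangle=\langle Y,BY\rangle/m-\tr B$, whose gradient in $Y$ is $2BY/m$. So Gaussian integration by parts gives
$$
\E\langle X,\nabla f(X)\rangle=\E\tr\big(\mathcal H\,\nabla^2f(X)\big)
$$
for smooth $f$ with bounded first and second derivatives. Let $\Phi(t)=\E f_{1-t}(\sqrt t\,X)$. By this identity and \eqref{eq-heat},
$$
|\Phi'(t)|=\tfrac12\Big|\E\tr\big((\mathcal H-\mathrm{id})\nabla^2f_{1-t}(\sqrt t\,X)\big)\Big|\leq\frac{\E\Delta\cdot\E\,\nu(Z)}{2\sqrt{1-t}} ,
$$
where we used $\nabla^2f_{1-t}\succeq0$. Integrating over $[0,1]$ gives $|\E\,\nu(X)-\E\,\nu(Z)|\leq C\delta\,\E\,\nu(Z)$.
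\end{proof}

\subsection{The remainder}
Define $R(A,Y)=F(A,Y)-W(Y)+A$. The equation $F(A,Y)=b$ then reads
\begin{equation}\label{eq-fixed}
A=W(Y)+R(A,Y)-b .
\end{equation}
Let $\mathcal G=\{Y\ :\ \Delta(Y)\leq C_0\delta\}$ and $\mathcal A=\{A\in\fp\ :\ \|A\|\leq\delta\}$.

\begin{lemma}\label{lem-remainder}
For $A,A'\in\mathcal A$ and $Y,Y'\in\mathcal G$,
$$
|W(Y)-W(Y')|\leq\frac{C|Y-Y'|}{\sqrt m},\qquad|R(A,Y)-R(A',Y')|\leq C\delta\left(|A-A'|+\frac{|Y-Y'|}{\sqrt m}\right).
$$
Moreover, $Be^{-A/2}Y\neq0$ for all non-zero $B\in\fp$.
\end{lemma}

\begin{proof}
The function $T$ is convex, so $T\leq\sqrt{2m}$ on the convex hull of $\mathcal G$. Splitting $U\in\fg$ into its symmetric and antisymmetric parts, we get $|UY|\leq2\sqrt m\,|U|$ for $Y$ in this convex hull.

Let $B\in\fp$ with $|B|=1$, and let $B'=e^{A/2}Be^{-A/2}$. Then $B'\in\fg$ and $|B'-B|\leq C\delta$. Hence, for $Y$ in the convex hull of $\mathcal G$,
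\begin{equation}\label{eq-transport}
\big|e^{-A/2}Be^{-A/2}Y-BY\big|\leq\|e^{-A}-I\|\,|B'Y|+|(B'-B)Y|\leq C\delta\sqrt m .
\end{equation}
For $Y\in\mathcal G$ we have $|BY|\geq\sqrt{m/2}$, so the last assertion follows.

Now we differentiate $\langle B,F(A,Y)\rangle=\langle e^{-A/2}Y,Be^{-A/2}Y\rangle/m-\tr B$. Its derivative in a direction $\dot Y$ is $\frac2m\langle\dot Y,e^{-A/2}Be^{-A/2}Y\rangle$. So the derivative of $W$ has norm at most $2T(Y)/m$, and by \eqref{eq-transport} the derivative of $R$ in $Y$ has norm at most $C\delta/\sqrt m$.

The derivative of $e^{-A/2}$ in a direction $\dot A\in\fp$ is $e^{-A/2}U$, where
$$
U=-\frac12\int_0^1e^{sA/2}\dot Ae^{-sA/2}\,ds\in\fg,\qquad|U+\dot A/2|\leq C\delta|\dot A| .
$$
For $Y\in\mathcal G$, the corresponding derivative of $\langle B,F\rangle$ is therefore
$$
\frac2m\big\langle UY,e^{-A/2}Be^{-A/2}Y\big\rangle=-\frac1m\langle\dot AY,BY\rangle+O(\delta|\dot A|)=-\langle\dot A,B\rangle+O(\delta|\dot A|).
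$$
So the derivative of $R$ in $A$ has norm at most $C\delta$. Integrate along the segment from $(A,Y)$ to $(A',Y)$, and then along the segment to $(A',Y')$.
\end{proof}

\subsection{Solving the likelihood equation}

\begin{proof}[Proof of Theorem~\ref{theo-upper}]
By Kirszbraun's theorem \cite{Kirszbraun}, a Lipschitz map from a subset of a Euclidean space to a Euclidean space extends to the whole space with the same Lipschitz constant. Apply this to $W$ on $\mathcal G$, and to $R$ on $\mathcal A\times\mathcal G$ with the norm $(|A|^2+|Y|^2/m)^{1/2}$. Both domains are $\Gamma$-invariant and both maps are $\Gamma$-equivariant. Averaging over $\Gamma$, we get equivariant extensions $\widetilde W$ and $\widetilde R$ that satisfy the Lipschitz bounds of Lemma~\ref{lem-remainder} everywhere. We may assume that the constant $C\delta$ in that lemma is at most $1/4$.

{\bf The choice of $b$.} For each $b\in\fp$ and each $Y$, the contraction principle gives a unique solution $A_b(Y)\in\fp$ of
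$$
A=\widetilde W(Y)+\widetilde R(A,Y)-b .
$$
It is $(C/\sqrt m)$-Lipschitz in $Y$ and $(4/3)$-Lipschitz in $b$. Thus
$$
b\longmapsto\E\big[\widetilde W(Y)+\widetilde R(A_b(Y),Y)\big]
$$
is a $\Gamma$-equivariant contraction of $\fp$. Let $b$ be its fixed point, and let $A=A_b(Y)$. Then $\E A=0$, and $b\in\fp^\Gamma$ by uniqueness of the fixed point.

{\bf Part (2).} By Theorem~\ref{theo-isometry}, $\Prob(Y\notin\mathcal G)\leq e^{-1/8\delta^2}\leq8\delta^2$. Let $f:\fp\to\R$ be $1$-Lipschitz. The derivative of $W$ has norm at most $2T(Y)/m$ at every $Y$, so (G1) shows that both $f(W)$ and $f(\widetilde W)$ have variance at most $C/m$. They agree on $\mathcal G$. Hence \eqref{eq-vanish} gives
$$
|\E f(\widetilde W)-\E f(W)|\leq C\delta/\sqrt m .
$$
Taking $f$ linear, we get $|\E\widetilde W|\leq C\delta/\sqrt m$. Taking $f$ proportional to $\nu$, and using \eqref{eq-weak} and Lemma~\ref{lem-score}, we get $|\E\,\nu(\widetilde W)-\rho_\nu|\leq C\delta\rho_\nu$.

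The difference $A-\widetilde W=\widetilde R(A,Y)-b$ is a $(C\delta/\sqrt m)$-Lipschitz function of $Y$ with mean $-\E\widetilde W$. By (G2) and \eqref{eq-weak}, $\E\,\nu(A-\widetilde W)\leq C\delta\rho_\nu$. This proves the first inequality of (2). The second is (G1).

{\bf Part (1).} By (2), $\E\|A\|\leq Cw/\sqrt m\leq C\delta^2\leq\delta/2$, and so $\Prob(A\notin\mathcal A)\leq e^{-cm\delta^2/\sigma^2}$. If $A\in\mathcal A$ and $Y\in\mathcal G$, the extensions agree with the original maps, and $A$ solves \eqref{eq-fixed}. Lemmas~\ref{lem-convex}(2) and~\ref{lem-remainder} then show that $e^{-A}$ is the unique maximizer of $l_{Y,b}$.

{\bf Part (3).} The function $\widetilde R(0,Y)$ vanishes on $\mathcal G$, so $|\E\widetilde R(0,Y)|\leq C\delta/\sqrt m$ by (G1) and \eqref{eq-vanish}. Applying (2) to the Frobenius norm gives
$$
|b|\leq|\E\widetilde W|+|\E\widetilde R(0,Y)|+C\delta\,\E|A|\leq\frac{C\delta\,\E|Z|}{\sqrt m}\leq\frac{C\delta w\sqrt n}{\sqrt m}.
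$$
If $\fp^\Gamma=\R I$, then $b=\beta I$ with $|\beta|\leq C\delta w/\sqrt m\leq1/2$. The maximizers of $l_{Y,b}$ are those of $l_{Y,0}$ multiplied by $1+\beta$. So (3) holds with $\kappa=\log(1+\beta)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
We keep the assumptions on $\delta$ and $m$, and put a Gaussian prior on $\log\Sigma$. Let $h\in\fp$ have the law of $\delta^{-1/2}Z$, and let $Y_0$ be an independent standard Gaussian matrix. Set
$$
H=\sqrt{2/m}\;h,\qquad\Sigma=e^H,\qquad Y=e^{H/2}Y_0 .
$$
The joint density of $(h,Y)$ is proportional to $e^{-V}$, where
$$
V(h,Y)=\frac\delta2|h|^2+\frac m2\big(\tr H+\tr(e^{-H}S)\big).
$$
All derivatives of $V$ below are taken in $h$.

\begin{lemma}\label{lem-hessian}
We have $\nabla^2V\preceq(1+\Lambda)\,\mathrm{id}$ for a random variable $\Lambda\geq0$ with $\E\Lambda\leq C\delta$.
\end{lemma}

\begin{proof}
Let $B\in\fp$ with $|B|=1$, and let $P(s)=e^{H/2}e^{-H-sB}e^{H/2}\in\M$. With $S_0=Y_0Y_0^\top/m$,
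$$
\langle B,(\nabla^2V)B\rangle=\delta+\tr\big(P''(0)S_0\big).
$$
Write $\log P(s)=sU+s^2U'/2+O(s^3)$ with $U,U'\in\fp$, so that $P'(0)=U$ and $P''(0)=U^2+U'$. Since $\log\det P(s)$ is linear in $s$, we have $\tr U'=0$. Duhamel's formula gives $|U|\leq e^{\|H\|}$. It also writes $P''(0)$ as an average of products $e^{u_0H}Be^{u_1H}Be^{u_2H}$ with $|u_0|+|u_1|+|u_2|\leq2$. Hence $P''(0)$ has trace norm at most $e^{2\|H\|}$, and $U'$ has trace norm at most $2e^{2\|H\|}$. It follows that
$$
\tr\big(P''(0)S_0\big)=\frac{|UY_0|^2}m+\langle U',W(Y_0)\rangle\leq e^{2\|H\|}\big(1+\Delta(Y_0)+2\|W(Y_0)\|\big).
$$
The two factors on the right are independent, and both are at least $1$. By Theorem~\ref{theo-isometry} and Lemma~\ref{lem-score}, the second has expectation at most $1+C\delta$. So does the first, by (G1), since $\E\|H\|\leq C\delta^{3/2}$ and $\|H\|$ is a $C\delta^{3/2}$-Lipschitz function of a standard Gaussian vector.
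\end{proof}

\begin{proposition}\label{prop-bayes}
Let $\nu$ be a seminorm, and let $\widehat h(Y)\in\fp$ be measurable with $\nu(\widehat h)$ bounded. Then $\E\,\nu(h-\widehat h)\geq(1-C\delta)\,\E\,\nu(Z)$.
\end{proposition}

\begin{proof}
For $0\leq t\leq1$, let $q=2t-t^2$ and
$$
\Phi(t)=\E f_q\big(h-\widehat h-t\nabla V\big).
$$
Integration by parts in $h$ gives $\E\langle\nabla V,v\rangle=\E\operatorname{div}v$ for a bounded vector field $v(h,Y)$ that is smooth in $h$ and has integrable derivative. Both $\nabla V$ and $\nabla^2V$ are integrable, so this applies to $v=\nabla f_q(h-\widehat h-t\nabla V)$ for $t>0$. Using \eqref{eq-heat} and $\nabla^2f_q\succeq0$, we find
\begin{align*}
\Phi'(t)&=-\E\tr\big(\nabla^2f_q\,(\mathrm{id}-t\nabla^2V)\big)+(1-t)\,\E\tr\nabla^2f_q\\
&=t\,\E\tr\big(\nabla^2f_q\,(\nabla^2V-\mathrm{id})\big)\ \leq\ \frac t{\sqrt q}\,\E\Lambda\cdot\E\,\nu(Z)\ \leq\ C\delta\,\E\,\nu(Z).
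\end{align*}
Finally, $\Phi(0)=\E\,\nu(h-\widehat h)$ and $\Phi(1)\geq\E\,\nu(Z)$.
\end{proof}

To pass from the difference of logarithms to $\Err$, we use a theorem of Kostant \cite[Theorems~3.1 and~6.3]{Kostant}: for $X,X'\in\fp$, the sum $X+X'$ lies in the convex hull of the $K$-conjugates of $\log(e^{X/2}e^{X'}e^{X/2})$. It is stated there for semisimple $\fg$, and the central components of the two matrices agree. Consequently, for every invariant seminorm,
\begin{equation}\label{eq-kostant}
\nu(\Err(\widehat\Sigma,\Sigma))\geq\nu(\log\widehat\Sigma-\log\Sigma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo-minimax}]
The upper bound follows from Theorem~\ref{theo-upper}, because the exceptional event contributes at most $2e^{-c/\delta^2}\delta^{-2}\rho_\nu\leq C\delta\rho_\nu$.

For the lower bound, assume $\nu\neq0$ and let $\widehat\Sigma$ be any estimator. Put $\widehat h=\sqrt{m/2}\,\log\widehat\Sigma$ and $a=\delta^{-2}\,\E\,\nu(Z)$. Let $\widehat h'=\widehat h$ if $\nu(\widehat h)\leq a/2$, and $\widehat h'=0$ otherwise. We claim that
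$$
\nu(h-\widehat h')\leq\min\{\nu(h-\widehat h),a\}+\frac{12\,\nu(h)^2}a .
$$
If $\nu(h)>a/4$, the left side is at most $3\nu(h)$, which is at most the last term. If $\nu(h)\leq a/4$, then the left side is at most $3a/4$, and replacing $\widehat h$ by $\widehat h'$ does not increase the distance to $h$. This proves the claim.

By (G1) and \eqref{eq-weak}, $\E\,\nu(h)^2\leq C(\E\,\nu(Z))^2/\delta$. So Proposition~\ref{prop-bayes}, applied to $\widehat h'$, gives
$$
\E\min\{\nu(h-\widehat h),a\}\geq(1-C\delta)\,\E\,\nu(Z).
$$
Multiply by $\sqrt{2/m}$, apply \eqref{eq-kostant}, and bound the average over the prior by the supremum over $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-main}]
Fix a universal $\delta$ so small that the exceptional event in Theorem~\ref{theo-upper} has probability at most $1/6$, and that $C\delta\leq1/2$ in Theorems~\ref{theo-upper} and~\ref{theo-minimax}. Assume $\varepsilon<\delta^2/(12\tau)$.

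If $m\geq Cw^2/\varepsilon^2$, then Theorem~\ref{theo-upper} applies and gives $\E\|A\|\leq\varepsilon/6$. By Markov's inequality, $\widehat\Sigma_b$ has error at most $\varepsilon$ with probability at least $2/3$. This is the upper bound.

Now let $m=\scx(\M,\varepsilon)$. Run a successful estimator on $r$ independent batches of $m$ samples, and select an output that is within Thompson distance $2\varepsilon$ of more than half of the outputs, if there is one. For a suitable universal $r$, the resulting estimator has error at most $3\varepsilon$ with probability at least $1-\delta^2/4$. By ignoring extra samples, we may regard it as an estimator with sample size
$$
m'=\max\{rm,\ \lceil\tau^2w^2/\delta^4\rceil\}.
$$
With $\rho=w\sqrt{2/m'}$, Theorem~\ref{theo-minimax} gives $\rho/2\leq3\varepsilon+\rho/4$. So $m'\geq w^2/(72\varepsilon^2)>2\tau^2w^2/\delta^4$. If $m'>rm$, then $m'=\lceil\tau^2w^2/\delta^4\rceil\geq2$, which contradicts this inequality. Hence $rm\geq w^2/(72\varepsilon^2)$. Since also $m\geq1$, the lower bound follows.
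\end{proof}

\section{Irreducible models}\label{sec:irred}
If the identity component of a complex group acts irreducibly, then $\fp^\Gamma=\R I$ by Schur's lemma. The same equality holds for the real tensor normal model. So Theorem~\ref{theo-upper}(3) applies throughout this section.

\begin{proof}[Proof of Corollary~\ref{cor-tensor}]
An element of $\fp$ has the form $B=B_0I+\sum_aB_a$, where $B_0\in\R$ and $B_a$ is a traceless symmetric $d_a\times d_a$ matrix acting on the $a$-th factor. Its norm is given by $|B|^2=nB_0^2+\sum_a(n/d_a)|B_a|^2$. The same formula holds on $\fh$, with $B_a$ Hermitian, so $\sigma^2\leq(1+d)/n$ by the Cauchy--Schwarz inequality.

A standard Gaussian traceless symmetric matrix of size $d_a$ has expected norm at most $\sqrt{2d_a}+C$, and this expectation is asymptotic to $\sqrt{2d_a}$ \cite{DS}. Hence $w\leq Cd/\sqrt n$. For the invariant seminorm $\nu(B)=\|B_a\|$, we get
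$$
\rho_\nu\leq\frac{2d_a+C\sqrt{d_a}}{\sqrt{mn}},\qquad s_\nu\leq\sqrt{d_a/n},
$$
and $\rho_\nu$ is asymptotic to $2d_a/\sqrt{mn}$. This seminorm vanishes on scalars, and $\nu(\Err(\widehat\Sigma,\Sigma))=\|\Err(\widehat\Sigma^{(a)},\Sigma^{(a)})\|$. Now apply Theorems~\ref{theo-upper} and~\ref{theo-minimax}, absorbing the term $C\sqrt{d_a}$ into $t\sqrt{d_a}$.
\end{proof}

\begin{lemma}\label{lem-irred}
Under the hypotheses of Theorem~\ref{theo-irred}, we have $w^2\leq C(1+\dim_\C G/n)$.
\end{lemma}

\begin{proof}
Write $\C^n=V_1\otimes\dots\otimes V_k$, where $V_i$ is an irreducible module over the simple ideal $\fg_i$. Let $D_i=\dim_\C\fg_i$ and $d_i=\dim V_i$, with $d_1\geq\dots\geq d_k\geq2$. Then $Z$ is the sum of a scalar term, of expected norm at most $1$, and terms $Z_i$ acting on $V_i$. By Schur's lemma, $\E Z_i^2$ is a scalar, and taking traces shows that this scalar is at most $D_i/n$. We claim that
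\begin{equation}\label{eq-factor}
\E\|Z_i\|\leq C\sqrt{\max(D_i,d_i)/n}.
\end{equation}
The matrix Khintchine inequality $\E\|Z_i\|\leq(2\|\E Z_i^2\|\log2d_i)^{1/2}$ \cite{Tropp} proves the claim if the rank of $\fg_i$ is bounded, or if $d_i\geq D_i^{5/4}$.

In the remaining case, $\fg_i$ is classical of large rank $r$ and $d_i\leq Cr^{5/2}$. Let $E$ be its natural module. By Weyl's dimension formula, a non-trivial irreducible module of dimension less than $cr^3$ is, up to duality, either $E$ or a constituent of $E\otimes E$ or $E\otimes E^*$ (compare the lists in \cite[Theorem~5.1]{Lubeck}). So $\|Z_i\|$ is at most twice the norm of the same Lie algebra element on $E$. On $E$, this element is a multiple of a classical Gaussian ensemble, whose expected norm is at most $C$ times its root mean square eigenvalue. The mean square eigenvalue is proportional to the Casimir eigenvalue, which is no larger on $E$ than on any of the modules just listed. This proves \eqref{eq-factor}.

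For $i\geq2$, we have $\max(D_i,d_i)\leq d_i^2\leq2^{2-k}n$. These terms contribute at most $Ck2^{-k/2}\leq C$ to $w$ in total. The term $i=1$ contributes at most $C(1+\sqrt{D_1/n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-irred}]
By \cite{AKRS}, a complex model has a unique MLE given $Y$ if and only if $Y$ is stable under $G\cap\SL_n$. A stable point has a finite stabilizer, so $n\cdot\mlt_u\geq\dim_\C G-1$. With Lemma~\ref{lem-irred}, this gives
$$
\lceil w^2\rceil\leq C\lceil\dim_\C G/n\rceil\leq C\,\mlt_u .
$$
Conversely, if $m\geq Cw^2$, then Theorem~\ref{theo-upper}(3) produces a stable point. The stable locus is Zariski open, so almost every point is stable. Hence $\mlt_u\leq C\lceil w^2\rceil$. The error bound follows from Theorem~\ref{theo-upper}, with a small universal $\delta$, and Markov's inequality.
\end{proof}

\section{Quiver models}\label{sec:quiver}
The group $\GL(\alpha)=\prod_x\GL_{\alpha(x)}$ acts on $\Rep(Q,\alpha)=\bigoplus_a\Mat_{\alpha(ha),\alpha(ta)}$ by $(g\cdot Y)_a=g_{ha}Y_ag_{ta}^{-1}$. Scaling all sinks by the same number shows that its image contains the scalars.

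\begin{proof}[Proof of Theorem~\ref{theo-quiver}]
We treat the real case. The complex case differs only in the constants. An element $B\in\fp$ is given by a function $\phi$ on the vertices, modulo constants, together with traceless symmetric matrices $B_x$. It acts on the summand of the arrow $a$ as
$$
(\phi(ha)-\phi(ta))I+B_{ha}\otimes I-I\otimes B_{ta}.
$$
The eigenvalues of this matrix have mean $\phi(ha)-\phi(ta)$, and their range is the sum of the ranges of the eigenvalues of $B_{ha}$ and $B_{ta}$. Therefore
\begin{align*}
\|B\|&\asymp\max_a|\phi(ha)-\phi(ta)|+\max_x\|B_x\|,\\
|B|^2&=\sum_a\alpha(ha)\alpha(ta)(\phi(ha)-\phi(ta))^2+\sum_x\mu(x)|B_x|^2 .
\end{align*}
For $B=Z$, the function $\phi$ is thus the Gaussian free field, and the matrices $\sqrt{\mu(x_j)}\,B_{x_j}$ are independent standard Gaussian traceless symmetric matrices.

Let $X_j=\|B_{x_j}\|$ and $\mu_j=\mu(x_j)$. Then $\E X_j\asymp\sqrt{\alpha(x_j)/\mu_j}$. By (G1) and a union bound,
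$$
\E\max_jX_j\leq\max_j\E X_j+C\max_j\sqrt{\log(j+1)/\mu_j}.
$$
In the other direction, $\E\max_jX_j\geq\max_j\E X_j$. Moreover, for $i\leq j$ the variable $X_i$ is at least the absolute value of an off-diagonal entry of $B_{x_i}$. These entries are independent Gaussians of variance at least $1/(2\mu_j)$, so $\E\max_{i\leq j}X_i\geq c\sqrt{\log(j+1)/\mu_j}$. The formula for $w$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKRS} C.~Am\'endola, K.~Kohn, P.~Reichenbach and A.~Seigal, {\it Invariant theory and scaling algorithms for maximum likelihood estimation}, SIAM J. Appl. Algebra Geom.~{\bf 5} (2021), 304--337.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, {\it Concentration inequalities}, Oxford University Press, 2013.

\bibitem{DS} K.~R.~Davidson and S.~J.~Szarek, {\it Local operator theory, random matrices and Banach spaces}, Handbook of the geometry of Banach spaces, Vol.~I, 317--366, North-Holland, 2001.

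\bibitem{DM} H.~Derksen and V.~Makam, {\it Maximum likelihood estimation for matrix normal models via quiver representations}, SIAM J. Appl. Algebra Geom.~{\bf 5} (2021), 338--365.

\bibitem{DMW} H.~Derksen, V.~Makam and M.~Walter, {\it Maximum likelihood estimation for tensor normal models via castling transforms}, Forum Math. Sigma~{\bf 10} (2022), e50.

\bibitem{Firth} D.~Firth, {\it Bias reduction of maximum likelihood estimates}, Biometrika~{\bf 80} (1993), 27--38.

\bibitem{FM} C.~Franks and A.~Moitra, {\it Rigorous guarantees for Tyler's M-estimator via quantum expansion}, {\tt arXiv:2002.00071}.

\bibitem{FORW} C.~Franks, R.~Oliveira, A.~Ramachandran and M.~Walter, {\it Near optimal sample complexity for matrix and tensor normal models via geodesic convexity}, {\tt arXiv:2110.07583}.

\bibitem{GL} R.~D.~Gill and B.~Y.~Levit, {\it Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound}, Bernoulli~{\bf 1} (1995), 59--79.

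\bibitem{Hastings} M.~B.~Hastings, {\it Random unitaries give quantum expanders}, Phys. Rev. A~{\bf 76} (2007), 032315.

\bibitem{HC} H.~He and G.~Cheng, {\it Tensor-normal maximum likelihood estimation at the operator-norm sample threshold}, {\tt arXiv:2608.10488}, 2026.

\bibitem{Kirszbraun} M.~D.~Kirszbraun, {\it \"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math.~{\bf 22} (1934), 77--108.

\bibitem{Knapp} A.~W.~Knapp, {\it Lie groups beyond an introduction}, second edition, Birkh\"auser, 2002.

\bibitem{Kostant} B.~Kostant, {\it On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup.~(4)~{\bf 6} (1973), 413--455.

\bibitem{Lubeck} F.~L\"ubeck, {\it Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math.~{\bf 4} (2001), 135--169.

\bibitem{NPV} I.~Nourdin, G.~Peccati and F.~G.~Viens, {\it Comparison inequalities on Wiener space}, Stochastic Process. Appl.~{\bf 124} (2014), 1566--1581.

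\bibitem{Pisier-prob} G.~Pisier, {\it Probabilistic methods in the geometry of Banach spaces}, Probability and analysis (Varenna, 1985), 167--241, Lecture Notes in Math.~{\bf 1206}, Springer, 1986.

\bibitem{Pisier-exp} G.~Pisier, {\it Quantum expanders and geometry of operator spaces}, J. Eur. Math. Soc.~{\bf 16} (2014), 1183--1219.

\bibitem{Rudelson} M.~Rudelson, {\it Random vectors in the isotropic position}, J. Funct. Anal.~{\bf 164} (1999), 60--72.

\bibitem{TA} T.~M.~Tang and G.~I.~Allen, {\it Integrated principal components analysis}, J. Mach. Learn. Res.~{\bf 22} (2021), no.~198, 1--71.

\bibitem{Tropp} J.~A.~Tropp, {\it An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn.~{\bf 8} (2015), 1--230.

\bibitem{vanHandel} R.~van Handel, {\it Chaining, interpolation, and convexity}, J. Eur. Math. Soc.~{\bf 20} (2018), 2413--2435.

\bibitem{Vitale} R.~A.~Vitale, {\it Some comparisons for Gaussian processes}, Proc. Amer. Math. Soc.~{\bf 128} (2000), 3043--3046.

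\bibitem{Wiesel} A.~Wiesel, {\it Geodesic convexity and covariance estimation}, IEEE Trans. Signal Process.~{\bf 60} (2012), 6182--6189.

\end{thebibliography}
\end{document}
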